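\documentclass[a4paper]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\title{Confluence of twisted differential operators\\ over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{xmp}{Example}
\newtheorem*{xmps}{Examples}
\newtheorem*{rmk}{Remark}
\newtheorem*{rmks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm E}
\newcommand{\D}{\mathrm D^{(\infty)}}
\newcommand{\Dh}{\widehat{\mathrm D}^{(\infty)}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\uq}{\underline q}

\begin{document}

\maketitle

\begin{center}
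\textbf{Abstract}
\end{center}

We give a necessary and sufficient condition for usual differential operators to be limits of twisted ones.
It holds over any commutative ring, in any dimension and for any family of twists, and the limits may be taken on all functions rather than on polynomials only.
For a system of roots of $q$ indexed by a multiplicative set, we compute the closure of the ring of quantum operators, whether it is dense or not.

\tableofcontents

\section*{Introduction}

A $q$-derivative can be expanded as a series in the usual derivative, and it is natural to ask whether usual differential operators can in turn be approximated by quantum ones.
Bernard Le Stum and Adolfo Quir\'os gave a positive answer in \cite{LQ}.
They consider an algebra $A$ over a commutative ring $R$, with a coordinate $x$ and an endomorphism $\sigma$ such that $\sigma(x) = qx+h$.
One twisted derivation is not enough when $q$ is a non trivial root of unity, and they adjoin compatible roots $\sigma_n(x) = q_nx+h_n$ of $\sigma$, for $n$ in a set $S$.
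Their main result (theorem 9.13 of \cite{LQ}) states that the resulting rooted Weyl algebra has dense image in the module of formal differential operators.
It has four hypotheses: $R$ is a $\mathbb Q$-algebra, the system of roots is infinite, each $(n)_{q_n}!$ is invertible, and each $(m)_{q_n}$ is invertible or zero.

We will drop all four.
Let $\E \subset \End_R(A)$ be the ring generated by $A$ and the twisted derivations $\partial_{\sigma_n}$; in the situation of \cite{LQ}, this is the image of the rooted Weyl algebra.
Let $\Dh$ be the module of formal differential operators of infinite level, and consider the ideals
\[
(k)_{\uq}! := \sum_{n \in S} (k)_{q_n}!\,A .
\]
We show that $\E$ has dense image in $\Dh$ \emph{if and only if} these ideals are all equal to $A$ (theorem \ref{rootdense}).
When $S$ is multiplicative, for example the set of powers of a prime, we find that the closure of $\E$ is always
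\[
\Big\{ \sum_{k=0}^\infty z_k \partial_\sigma^{[k]} \ : \ z_k \in (k)_{\uq}! \Big\}
\]
(theorem \ref{formalclosure}).
Thus the roots keep the standard basis attached to $\sigma$, and their only effect is to enlarge the ideals of coefficients.

Formal convergence only involves polynomials in $x$, and $\Dh$ is not a ring in general.
It is more satisfactory to work in the topological ring $\End_R(A)$, where one asks for agreement on any finite set of functions.
On a smooth curve with geometrically integral fibres, we determine the closure of $\E$ for this topology as well (theorem \ref{mainth}).
For example, let $R = \mathbb Z[\zeta_{p^\infty}]$, let $A = R[x,x^{-1}]$, and use the $p$-power roots of unity.
Then an $R$-linear endomorphism of $A$ is a limit of quantum operators exactly when its reduction to $\mathbb F_p[x,x^{-1}]$ is a differential operator of order less than $p$.
With roots of unity of order $6^j$ instead, every endomorphism is such a limit, and no denominator is needed.

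The density question itself can be settled much more generally, and this is where we start.
We allow a smooth algebra of any dimension and any family of twists, which need not commute, be invertible or be given by affine formulas.
Theorem \ref{pointwise} says that all usual differential operators are limits of twisted ones if and only if the schematic orbit of each point contains a neighborhood of this point in its fibre.
On a curve, this becomes a condition on finite orbits and multipliers (theorem \ref{curves}).
For quantum twists in several variables, formal density means that the twisted derivations have no common non trivial polynomial constant in any fibre (theorem \ref{quantum}).

The later confluence theorems of Le Stum and Quir\'os \cite{LQ2} and, in several variables, of Pierre Hou\'edry \cite{Hou} compare categories of modules over ultrametric algebras when all $q$-integers are invertible.
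Andrea Pulita \cite{Pul} reaches roots of unity by keeping a usual derivation as part of the data.
We deal here with operators and do not compare categories of modules.
Several of our tools have classical origins.
Over a field, theorem \ref{pointwise} is close to the density theorem of Jacobson \cite{Jac}.
Lemma \ref{taylor}, which takes care of a general base, is in the spirit of the projectivity results of Raynaud and Gruson \cite{RG}.
For linear reflections, the orbit ideal of the origin is the ideal of generalized invariants of Kac and Peterson \cite{Kac, KP}, who build on Demazure \cite{Dem}, and the lowest degree argument in theorem \ref{quantum} is standard in that theory.

One question is not settled here.
If $S$ is not multiplicative and the system of roots is not admissible (a case that \cite{LQ} excludes), we decide density but have no closed formula for the closure.
We show that the above formula is then false in general.

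In the whole article, $R$ is a commutative ring and $A$ is a commutative $R$-algebra; neither is assumed noetherian.
We write $(m)_q = 1 + q + \cdots + q^{m-1}$ and $(m)_q! = (1)_q \cdots (m)_q$, and we will often use the identity $(mn)_q = (m)_q (n)_{q^m}$.
Statements of \cite{LQ} are numbered as in the arXiv version.

\section{Twisted orbits}

This section translates formal density into a statement about ideals in the fibres.

Let $P := A \otimes_R A$, seen as an $A$-algebra through the left factor, and let $I$ be the kernel of the multiplication $P \to A$.
We write $\tilde f := 1 \otimes f$.
Any $\varphi \in \End_R(A)$ has a linearization $\tilde\varphi : P \to A$, $g \otimes f \mapsto g\varphi(f)$.
The ring $\D$ of usual differential operators (of infinite level) consists of those $\varphi$ such that $\tilde\varphi$ kills a power of $I$.
We let $P$ act on $\End_R(A)$ by $(g \otimes f)\varphi := g \circ \varphi \circ f$, so that $\widetilde{u\varphi}(w) = \tilde\varphi(uw)$.

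\begin{dfn}
A \emph{twist} on $A$ is a pair $(\partial, y)$, with $\partial \in \End_R(A)$ and $y \in A$, such that $\partial(1) = 0$ and
\[
\forall f, g \in A, \quad \partial(fg) = \partial(f)g + \sigma(f)\partial(g), \qquad \text{where } \sigma := 1 + y\partial .
\]
\end{dfn}

The map $\sigma$ is then an $R$-algebra endomorphism.
The definition covers usual derivations ($y=0$) and arbitrary endomorphisms ($\partial = \sigma - 1$, $y=1$).
It also covers any $\sigma$-derivation such that $\partial(x) = 1$ for some $x$: comparing $\partial(fx)$ with $\partial(xf)$ shows that $y = \sigma(x) - x$ will do.

We fix a family of twists $(\partial_i, y_i)$, with no relation imposed between them, and denote by $\E$ the subring of $\End_R(A)$ generated by $A$ and the $\partial_i$.
It is a $P$-submodule that contains the $\sigma_i$.
Since $\partial_i \circ f = \partial_i(f) + \sigma_i(f)\partial_i$, it is generated as a left $A$-module by the \emph{words} $\pi = \partial_{i_1} \cdots \partial_{i_k}$, $k \geq 0$.

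A \emph{point} of $A$ is a ring homomorphism $a : A \to \kappa$ to a field.
We call it \emph{closed} if it is the quotient map by a maximal ideal.
The \emph{fibre} through $a$ is
\[
A_\kappa := \kappa \otimes_R A = \kappa \otimes_A P .
\]
The point $a$ extends to a $\kappa$-algebra map $A_\kappa \to \kappa$, $w \mapsto w(a)$, with kernel $\mathfrak m_a = IA_\kappa$.
Each $\varphi \in \End_R(A)$ acts $\kappa$-linearly on $A_\kappa$, and if $\bar w \in A_\kappa$ is the image of $w \in P$, then
\begin{equation} \label{eval}
(\varphi \bar w)(a) = a(\tilde\varphi(w)).
\end{equation}

\begin{dfn}
The \emph{orbit ideal} of $a$ is $\mathfrak o_a := \{ w \in A_\kappa : (\varphi w)(a) = 0 \text{ for all } \varphi \in \E \}$.
\end{dfn}

This is the largest ideal contained in $\mathfrak m_a$ and stable under all the $\partial_i$.

Now let $x = (x_1, \ldots, x_d) \in A^d$ and let $T = (T_1, \ldots, T_d)$ be indeterminates.
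We set
\[
\Dh := \Hom_A(A[T], A) = \varprojlim \Hom_A(A[T]_{\leq m}, A),
\]
with the inverse limit topology.
Composing $\tilde\varphi$ with $A[T] \to P$, $T_j \mapsto \tilde x_j$, gives an element of $\Dh$ that we still denote by $\tilde\varphi$.
When $d = 1$ and $x$ is a usual coordinate, lemma 7.2 of \cite{LQ} and the remark that follows it identify $\Dh$ with the module of series $\sum z_k \partial^{[k]}$, and $\varphi \mapsto \tilde\varphi$ with the confluence map of that article.
Over a $\mathbb Q$-algebra, $\Dh$ is the module denoted there by $\widehat{\mathrm D}$.

\begin{dfn}
The family of twists is \emph{formally confluent} (with respect to $x$) if $\E$ has dense image in $\Dh$, that is, if for all $m$ the following module is zero:
\[
Q_m := \mathrm{coker}\big(\E \to \Hom_A(A[T]_{\leq m}, A)\big).
\]
\end{dfn}

\begin{lem} \label{duality}
Let $\mathfrak n_a$ be the inverse image of $\mathfrak o_a$ in $\kappa[T]$.
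Then the dual of $\kappa \otimes_A Q_m$ is $\mathfrak n_a \cap \kappa[T]_{\leq m}$.
The family is formally confluent if and only if $\mathfrak n_a = 0$ for all points $a$, and it is enough to consider closed points.
\end{lem}

\begin{proof}
By \eqref{eval}, $\kappa \otimes_A Q_m$ is the quotient of the dual of $\kappa[T]_{\leq m}$ by the span of the forms $F \mapsto (\varphi F(x))(a)$, $\varphi \in \E$.
Its dual is the common kernel of these forms.
The rest follows from Nakayama's lemma, because $Q_m$ is finitely generated.
\end{proof}

Note that the vanishing of $\mathfrak n_a$ is therefore not affected by an extension of $\kappa$.

\section{Pointwise confluence}

Our aim here is to approximate differential operators on all of $A$, without any choice of coordinates.
We assume in this section that $A$ is a localization of a smooth $R$-algebra.
The $A$-modules $P/I^{m+1}$ are then finite projective, and their formation commutes with base change and localization (\cite{EGA}, 16.4 and 17.12.4).
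We say that $A$ has \emph{integral fibres} if $A_\kappa$ is a domain for every point $a : A \to \kappa$.

We give $\End_R(A)$ the topology of pointwise convergence, $A$ being discrete.
This is a ring topology.
If operators act on $A^r$ componentwise, then $\varphi$ is in the closure of $\E$ if and only if $\varphi(f) \in \E f$ for all $r$ and all $f \in A^r$.

\begin{dfn}
The family of twists is \emph{pointwise confluent} if the closure of $\E$ in $\End_R(A)$ contains $\D$.
\end{dfn}

\begin{lem}[Finite Taylor expansion] \label{taylor}
Let $f \in A^r$ and $C := \D f \subset A^r$.
There exist $u \in 1 + I$, and finitely many $w_j \in P$ and $c_j \in C$, such that $u\tilde f = \sum c_j w_j$ in $P^r$.
Thus,
\begin{equation} \label{expansion}
\forall \psi \in \End_R(A), \quad (u\psi)(f) = \sum \tilde\psi(w_j)\, c_j ,
\end{equation}
and the $c_j$ generate the $A$-module $C$.
If $A$ has integral fibres, one may take $u = 1$.
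\end{lem}

\begin{proof}
Let $v$ be the class of $\tilde f$ in $M := P \otimes_A (A^r/C)$.
We are looking for $u \in 1+I$ such that $uv = 0$.

Assume first that $R$ is noetherian and $A$ is smooth, so that $P$ is noetherian.
Any $A$-linear form on $P/I^{m+1}$ is induced by $\tilde\varphi$ for some $\varphi \in \D$, and $\tilde\varphi \otimes 1$ sends $v$ to the class of $\varphi(f)$ in $A^r/C$, which is zero.
Since $P/I^{m+1}$ is projective, we get $v \in I^{m+1}M$.
This holds for all $m$, and Krull's intersection theorem provides $u$.

In general, $A$ is a localization of $R \otimes_{R_0} A_0$, where $R_0$ is noetherian, $A_0$ is smooth over $R_0$ and $f$ comes from $A_0^r$ (\cite{EGA}, 17.7.9).
Differential operators of $A_0/R_0$ extend to $A/R$, so that the identity obtained over $A_0$ gives the required one over $A$.

Formula \eqref{expansion} follows by applying $\tilde\psi$.
Since $u$ is invertible modulo each power of $I$, we have $u\D = \D$, and the $c_j$ generate $C$.

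For the last assertion, we use the following fact (\cite{EGA}, 11.3.7): if $B \to B'$ is a flat local homomorphism, essentially of finite presentation, and $u \in B'$ is a non zero divisor in the closed fibre, then $u$ is a non zero divisor in $B'$ and $B'/uB'$ is flat over $B$.
The fibres of $A \to P$ are the domains $A_\kappa$, and the image of $u$ in $A_\kappa$ is not zero since its value at $a$ is $1$.
Therefore $u$ is a non zero divisor in $P$ and $P/uP$ is flat over $A$.
It follows that $u$ is injective on $M$, and $v = 0$.
\end{proof}

\begin{thm}[Pointwise confluence] \label{pointwise}
The following are equivalent:
\begin{enumerate}
\item The family of twists is pointwise confluent.
\item For every point $a$, the ideal $\mathfrak o_a$ vanishes in the local ring of $A_\kappa$ at $\mathfrak m_a$.
\item The same holds for every closed point.
\end{enumerate}
If $A$ has integral fibres, these conditions hold if and only if $\E$ is dense in $\End_R(A)$.
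\end{thm}

\begin{proof}
Assume 1 and let $w = \sum \alpha_l \otimes f_l \in \mathfrak o_a$.
Any $\varphi \in \D$ agrees on the $f_l$ with an element of $\E$, so that $(\varphi w)(a) = 0$.
Since $P/I^{m+1}$ is finite projective, the operators of order at most $m$ span the dual of $\kappa \otimes_A P/I^{m+1} = A_\kappa/\mathfrak m_a^{m+1}$.
Thus $w$ lies in all powers of $\mathfrak m_a$, and 2 follows because $A_\kappa$ is noetherian.
Of course, 2 implies 3.

Assume 3, let $f \in A^r$ and use the notations of lemma \ref{taylor}.
By \eqref{expansion}, the $A$-module $C' := (u\E) f$ is contained in $C$.
It is also contained in $\E f$, and it is enough to prove that $C' = C$.
If not, since $C$ is finitely generated, there exist a closed point $a : A \to \kappa$ and a non zero $A$-linear map $\lambda : C \to \kappa$ that kills $C'$.
Set $w := \sum \lambda(c_j) \bar w_j \in A_\kappa$.
Formulas \eqref{eval} and \eqref{expansion} give
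\begin{equation} \label{transfer}
\forall \psi \in \End_R(A), \quad (\psi w)(a) = \lambda\big((u\psi)(f)\big).
\end{equation}
Taking $\psi \in \E$, we see that $w \in \mathfrak o_a$.
By hypothesis, $w$ then lies in all powers of $\mathfrak m_a$, and the left hand side of \eqref{transfer} vanishes for all $\psi \in \D$.
Since $u\D = \D$, this means that $\lambda = 0$, a contradiction.

Finally, if $A$ has integral fibres, formula \eqref{expansion} with $u=1$ shows that $\End_R(A) f = \D f$ for all $f$.
In other words, $\D$ is dense in $\End_R(A)$.
\end{proof}

We call $x \in A^d$ \emph{\'etale} if $T \mapsto x$ turns $A$ into a localization of an \'etale $R[T]$-algebra.

\begin{cor} \label{compare}
Assume that $x$ is \'etale.
Then pointwise confluence implies formal confluence.
The converse holds if $A$ has integral fibres, or if all the $\sigma_i$ are bijective.
\end{cor}

\begin{proof}
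The fibre $A_\kappa$ is a finite product of domains that contain $\kappa[T]$ and are algebraic over it.
A non zero ideal of such a domain contains a non zero polynomial.
The annihilator of $\mathfrak o_a$ is the product $\epsilon A_\kappa$ of the factors in which $\mathfrak o_a$ vanishes, with $\epsilon$ idempotent.
Thus $\mathfrak n_a = 0$ means that $\epsilon \neq 0$, whereas the condition of theorem \ref{pointwise} means that $\epsilon(a) = 1$.
This proves the first assertion, and also its converse when $A_\kappa$ is a domain.

Assume that the $\sigma_i$ are bijective and that $\epsilon \neq 0$.
As $A_\kappa$ is noetherian, the inclusion $\sigma_i(\mathfrak o_a) \subset \mathfrak o_a$ is an equality, and therefore $\sigma_i(\epsilon) = \epsilon$.
Applying $\partial_i$ to $\epsilon^2 = \epsilon$ gives $(1-2\epsilon)\partial_i(\epsilon) = 0$, whence $\partial_i(\epsilon) = 0$.
The ideal $\epsilon A_\kappa$ is thus stable.
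If we had $\epsilon(a) = 0$, it would be contained in $\mathfrak o_a$, and we would get $\epsilon = \epsilon^2 = 0$.
\end{proof}

\begin{rmk}
The converse does need a hypothesis.
Take $R = \mathbb Q$, $A = \mathbb Q[x] \times \mathbb Q[x]$, $\sigma(f,g) = (g(x+1), g(x+1))$ and $\partial = \sigma - 1$.
This twist is formally confluent by proposition \ref{order} below.
But $\E$ acts $A$-linearly on the ideal $\mathbb Q[x] \times 0$, so that $d/dx$ is not in its closure.
\end{rmk}

\section{Confluence on a curve}

In dimension one, orbit ideals can be read off from the dynamics of the $\sigma_i$.
We assume in this section that $d=1$, that $x$ is \'etale and that $\partial_i(x) = 1$ for all $i$.
Nothing is required of the functions $\sigma_i(x)$.

If $\kappa$ is an algebraically closed field over $R$, we let $X(\kappa)$ be the set of $R$-algebra maps $A \to \kappa$, on which $\sigma_i$ acts by $b \mapsto b \circ \sigma_i$.
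The local ring of $A_\kappa$ at $b$ is a discrete valuation ring with uniformizer $t = x - b(x)$.
When $\sigma_i$ fixes $b$, its \emph{multiplier} at $b$ is the element $\mu \in \kappa$ such that $\sigma_i(t) \equiv \mu t \bmod \mathfrak m_b^2$.

\begin{thm} \label{curves}
Formal confluence fails if and only if there exist an algebraically closed field $\kappa$ over $R$, a non empty finite set $Z \subset X(\kappa)$ stable under all the $\sigma_i$, and an integer $m \geq 1$, such that $(m)_\mu = 0$ whenever $\mu$ is the multiplier of some $\sigma_i$ at one of its fixed points in $Z$.
\end{thm}

\begin{proof}
Suppose that $\sigma_i$ fixes $b$ with multiplier $\mu$.
The Leibniz rule gives $\partial_i(\mathfrak m_b^{m+1}) \subset \mathfrak m_b^m$ and $\partial_i(t^m) = \sum_{j<m} t^j \sigma_i(t)^{m-1-j}$.
Hence, for $c \in \kappa$,
\begin{equation} \label{local}
w \equiv c\,t^m \bmod \mathfrak m_b^{m+1} \quad \Rightarrow \quad \partial_i(w) \equiv c\,(m)_\mu t^{m-1} \bmod \mathfrak m_b^m .
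\end{equation}

Let $Z$ and $m$ be as in the statement, and let $w$ belong to $\mathfrak c := \bigcap_{b \in Z} \mathfrak m_b^m$.
If $\sigma_i$ fixes $b \in Z$, then $\partial_i(w) \in \mathfrak m_b^m$ by \eqref{local}.
Otherwise $y_i(b) \neq 0$, and $y_i\partial_i(w) = \sigma_i(w) - w$ lies in $\mathfrak m_b^m$ because $Z$ is stable, so that the conclusion is the same.
Thus $\mathfrak c$ is stable, and $\mathfrak c \subset \mathfrak o_a$ for $a \in Z$.
Since $\mathfrak c$ has finite codimension, $\mathfrak n_a \neq 0$.

Conversely, assume that $\mathfrak n_a \neq 0$, with $\kappa$ algebraically closed.
Since $x$ is \'etale, $A_\kappa/\mathfrak o_a$ has finite dimension, and $\mathfrak o_a = \bigcap_{b \in Z} \mathfrak m_b^{m_b}$ with $Z$ finite, $a \in Z$ and $m_b \geq 1$.
The set $Z$ is stable because $\sigma_i(\mathfrak o_a) \subset \mathfrak o_a$.
If $\sigma_i$ fixes $b \in Z$, we apply \eqref{local} to an element of $\mathfrak o_a$ of order exactly $m_b$ at $b$, and find that $(m_b)_\mu = 0$.
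We may take for $m$ the product of the $m_b$.
\end{proof}

\begin{xmp}
Let $R = \mathbb C$ and $\sigma(x) = x^2$.
Confluence fails on $\mathbb C[x]$, because $\sigma$ exchanges the two primitive cube roots of unity.
It holds on $\mathbb C(x)$, where all orbits are infinite.
\end{xmp}

\section{Confluence of quantum twists}

For twists given by affine formulas, formal confluence is a question of invariant theory.
The algebra $A$ and the tuple $x \in A^d$ are again arbitrary.

\begin{dfn}
A twist $(\partial, y)$ is \emph{quantum} if there exist $v \in R^d$ and $L \in R[T]_{\leq 1}$ such that $\partial(x) = v$ and $y = L(x)$.
\end{dfn}

Such a twist lifts to $R[T]$.
Write $F(T+zv) - F(T) = z\Delta_F(T,z)$, where $z$ is a new indeterminate, and set $\partial F := \Delta_F(T, L(T))$.
Then $(\partial, L)$ is a twist on $R[T]$, the operator $\partial$ lowers the total degree, and the Leibniz rule shows that $\partial(F(x)) = (\partial F)(x)$.
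We extend $\partial$ and $\sigma$ by $B$-linearity to $B[T]$ for any $A$-algebra $B$.

From now on, all the twists are quantum.
For any word $\pi$, we then have
\begin{equation} \label{word}
\forall F \in A[T], \quad \tilde\pi(F) = (\pi F)(x).
\end{equation}
If $a : A \to \kappa$ is a point, we denote by $N(a)$ the least degree of a non constant polynomial of $\kappa[T]$ killed by all the $\partial_i$, and set $N(a) = \infty$ if there is none.

\begin{thm} \label{quantum}
We have $\kappa \otimes_A Q_m = 0$ if and only if $m < N(a)$.
In particular, a family of quantum twists is formally confluent if and only if $N(a) = \infty$ for all closed points $a$.
\end{thm}

\begin{proof}
By lemma \ref{duality}, we must show that $N(a)$ is the least degree of a non zero element of
\[
\mathfrak n_a = \{F \in \kappa[T] : (\pi F)(a(x)) = 0 \text{ for all words } \pi\}.
\]
This ideal contains no non zero constant, and it is stable under the $\partial_i$, which lower the degree.
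A non zero element of least degree is therefore non constant and killed by all the $\partial_i$.
Conversely, if $F$ is killed by all the $\partial_i$, then $F - F(a(x)) \in \mathfrak n_a$.
\end{proof}

In one variable, the number $N(a)$ can be computed.

\begin{prop} \label{order}
Assume that $d=1$, $\partial_i(x) = 1$ and $\sigma_i(x) = q_ix + h_i$ with $q_i, h_i \in R$.
Let $a : A \to \kappa$ be a point, $\ell$ the characteristic of $\kappa$, and $G$ the monoid of endomorphisms of $\kappa[T]$ generated by the $\sigma_i$.
If $G$ is not a finite group, then $N(a) = \infty$.
If it is, then
\[
N(a) = \begin{cases}
|G| & \text{if no $\sigma_i$ is the identity of $\kappa[T]$,} \\
\ell\,|G| & \text{if some $\sigma_i$ is the identity and $\ell > 0$,} \\
\infty & \text{if some $\sigma_i$ is the identity and $\ell = 0$.}
\end{cases}
\]
In all cases, $\dim_\kappa (\kappa \otimes_A Q_m) = \max(0,\, m+1-N(a))$.
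\end{prop}

\begin{proof}
If $\sigma_i$ is the identity of $\kappa[T]$, then $\partial_i = d/dT$.
Otherwise, $\partial_i F = 0$ is equivalent to $\sigma_i F = F$.

Let $F$ be a non constant polynomial killed by all the $\partial_i$.
It is fixed by the $\sigma_i$, so that no $q_i$ vanishes in $\kappa$.
Hence $G$ is a submonoid of the finite group $\mathrm{Aut}(\kappa(T)/\kappa(F))$, and it is a group of order at most $\deg F$.
If some $\sigma_i$ is the identity, then $\ell > 0$ and $F \in \kappa[T^\ell]$.
As $G$ acts faithfully on $\kappa(T^\ell)$, we then get $\ell\,|G| \leq \deg F$.
Conversely, when $G$ is a finite group, these bounds are attained by $\prod_{g \in G} g(T)$ and by its $\ell$-th power respectively.

The last assertion follows from lemma \ref{duality}, since $\mathfrak n_a$ is a principal ideal.
\end{proof}

\begin{xmp}
Take $A = R[x]$, $\sigma_1(x) = -x$ and $\sigma_2(x) = 1-x$, so that $\partial_1^2 = \partial_2^2 = 0$.
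We find $N(a) = 2\ell$ if $\ell > 0$ and $N(a) = \infty$ if $\ell = 0$.
These two involutions are therefore confluent exactly when $R$ is a $\mathbb Q$-algebra.
\end{xmp}

\section{Formal closure of the rooted algebra}

We now come to the situation of the main theorem of \cite{LQ}.
We take $d=1$ and let $S$ be a non empty set of positive integers, directed by divisibility.
We are given twists $(\partial_n, y_n)_{n \in S}$ such that
\[
\partial_n(x) = 1, \qquad \sigma_n(x) = q_nx + h_n \ \text{ with } q_n, h_n \in R, \qquad \sigma_{nr}^r = \sigma_n \ \text{ whenever } n, nr \in S.
\]
Applying $\partial_n$ to the equality $\sigma_{nr}^r(x) = \sigma_n(x)$, we see that in $A$ we have
\begin{equation} \label{roots}
q_n = q_{nr}^r, \qquad q_n - 1 = (r)_{q_{nr}}(q_{nr}-1), \qquad h_n = (r)_{q_{nr}}h_{nr}.
\end{equation}

\begin{dfn}
The \emph{rooted factorial} $(k)_{\uq}!$ is the ideal of $A$ generated by the $(k)_{q_n}!$ for $n \in S$.
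\end{dfn}

These ideals decrease with $k$.

\begin{thm}[Rooted density] \label{rootdense}
The ring $\E$ has dense image in $\Dh$ if and only if $(k)_{\uq}! = A$ for all $k$.
\end{thm}

\begin{proof}
Let $a : A \to \kappa$ be a closed point.
The coefficient of $T^{m-1}$ in $\partial_n(T^m)$ is $(m)_{q_n}$.
Thus, if $N(a) = m$ is finite, then $(m)_{\uq}! \subset \ker a$.

Conversely, assume that $(k)_{\uq}! \subset \ker a$ and set $m := k!$.
Then $(m)_{q_n} = 0$ in $\kappa$ for all $n$, so that $\sigma_n^m$ is the identity of $\kappa[T]$.
The monoid $G$ is a directed union of cyclic groups of order dividing $m$, hence a finite group.
Moreover, if $\kappa$ has characteristic zero, no $q_n$ equals $1$ in $\kappa$.
Proposition \ref{order} shows that $N(a)$ is finite, and we conclude with theorem \ref{quantum}.
\end{proof}

\begin{rmk}
If $S$ is infinite and all $(n)_{q_n}!$ are invertible, then $(k)_{q_n}!$ is invertible for $n \geq k$.
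We recover theorem 9.13 of \cite{LQ}.
If moreover $x$ is \'etale and $A$ has integral fibres, then $\E$ is even dense in $\End_R(A)$, by corollary \ref{compare} and theorem \ref{pointwise}.
\end{rmk}

In order to describe the closure in general, we use the twisted powers
\[
\xi^{(k)_n} := \prod_{j=0}^{k-1} \big(T - \sigma_n^j(x)\big) \in A[T].
\]
They form a basis of $A[T]$, and we denote by $\partial_{\sigma_n}^{[k]} \in \Dh$ the dual linear forms.
The first formula below is equivalent to corollary 6.2 of \cite{LQ}.
When $h_n = 0$, the second one appears in \cite{IM}.

\begin{lem} \label{formulas}
On $A[T]$, we have
\begin{enumerate}
\item $\partial_n \xi^{(k)_n} = (k)_{q_n} \xi^{(k-1)_n}$ for $k \geq 1$, and consequently $\widetilde{\partial_n^k} = (k)_{q_n}!\,\partial_{\sigma_n}^{[k]}$,
\item $(r)_{q_{nr}}\partial_n = \sum_{j<r} q_{nr}^j \sigma_{nr}^j \partial_{nr}$ whenever $n, nr \in S$.
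\end{enumerate}
\end{lem}

\begin{proof}
Both are polynomial identities attached to a single substitution $\sigma(T) = qT+h$.
We may check them in the domain $\mathbb Z[q,h,x][T]$ after multiplying by $L = (q-1)T+h$.
Write $x_j := q^jx + (j)_qh$ and $\xi^{(k)} := \prod_{j<k}(T-x_j)$.
Since $\sigma(T - x_j) = q(T - x_{j-1})$ for $j \geq 1$, we have
\[
(\sigma - 1)\xi^{(k)} = \big(q^{k-1}(qT+h-x) - (T - x_{k-1})\big)\,\xi^{(k-1)} = (k)_q L\, \xi^{(k-1)}.
\]
This gives the first identity, and its consequence follows from \eqref{word}.
For the second one, we use $\sigma(L) = qL$ and $\sigma^r(T) - T = (r)_qL$, together with
\[
\sigma^r - 1 = \sum_{j<r} \sigma^j \circ L\partial = L\sum_{j<r} q^j\sigma^j\partial. \qedhere
\]
\end{proof}

We call $S$ \emph{multiplicative} if it contains $1$ and is stable under products.
In this case, we write $\sigma$, $q$ and $\xi^{(k)}$ for $\sigma_1$, $q_1$ and $\xi^{(k)_1}$.
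The main point is the following divisibility, which holds although the $\xi^{(k)}$ are only adapted to $\partial_1$.

\begin{prop} \label{divis}
If $S$ is multiplicative, then $\tilde\pi(\xi^{(k)}) \in (k)_{\uq}!$ for every word $\pi$ and every $k$.
\end{prop}

\begin{proof}
It is enough to prove this in the localization $B$ of $A$ at a maximal ideal that contains $(k)_{\uq}!$.
We work in $B[T]$ by means of \eqref{word}.
We set $\mathfrak f := (k)_{\uq}!\,B$ and denote by $\kappa$ the residue field of $B$ and by $\ell$ its characteristic.

In $\kappa$, each $q_n$ is a root of unity of order at most $k$.
Choose $n_0$ for which this order takes its largest value $e$.
For $n \in S$, the relation $q_{n_0} = q_{n_0n}^n$ forces $q_{n_0n}$ to have order $e$ and $n$ to be prime to $e$.
In particular $n_0$ is prime to $e$, and $q_n = q_{n_0n}^{n_0}$ has order $e$.
Thus \emph{all the $q_n$ have the same order $e$ in $\kappa$, and $e$ is prime to every element of $S$}.
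We distinguish three cases.

\medskip\noindent
\emph{Case 1: no element of $S$ vanishes in $\kappa$.}
If $r$ divides an element of $S$, then $(r)_{q_n^j}$ is invertible in $B$ for all $n$ and $j$.
Indeed, in $\kappa$, either $q_n^j = 1$ and $(r)_{q_n^j} = r$, or else $q_n^{jr} \neq 1$.
From $(j)_{q_n}(n)_{q_n^j} = (n)_{q_n}(j)_q$, we deduce that $(j)_{q_n}!\,B = (j)_q!\,B$ for all $n$ and $j$.

Let $M_n \subset \Hom_B(B[T]_{\leq k}, B)$ be the span of the $\widetilde{\partial_n^j}$.
By lemma \ref{formulas},
\[
M_n = \{\lambda : \lambda(\xi^{(j)_n}) \in (j)_q!\,B \text{ for all } j \leq k\}.
\]
Choose $n \in S$ divisible by all the indices that occur in $\pi$.
By the second part of the same lemma, $\pi$ and the powers of $\partial_1$ belong to the ring of operators $\sum_j B[T]\partial_n^j$.
Hence $\tilde\pi \in M_n$ and $M_1 \subset M_n$.
If $\lambda \in M_n$ vanishes in degree less than $j$, it takes the same value on all monic polynomials of degree $j$, and this value lies in $(j)_q!\,B$.
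After subtracting a multiple of $\widetilde{\partial_1^j}$, it also vanishes in degree $j$.
By induction, $M_n = M_1$, and $\tilde\pi(\xi^{(k)}) \in (k)_q!\,B$.

\medskip
In the remaining cases, $\ell > 0$ divides an element of $S$.
We choose $s \in S$ divisible by the $\ell$-part of $k!$.

\medskip\noindent
\emph{Case 2: $\ell$ divides an element of $S$ and $e = 1$.}
If $j \leq k$ has $\ell$-part $j_0$, then $(j)_{q_n}$ is the product of $(j_0)_{q_n}$ by a unit, and therefore divides $(s)_{q_n}$.
It follows that $(s)_{q_n}^k \in \mathfrak f$ for all $n$.
By \eqref{roots}, we also have $(q_n - 1)^k \in \mathfrak f$ for all $n$.
The ideal $\mathfrak c_n := ((s)_{q_n},\, q_n - 1)$ thus satisfies $\mathfrak c_n^{2k} \subset \mathfrak f$, and it contains all the $(s)_{q_n^j}$.
With $r := s^{2k}$, we obtain
\[
\forall n \in S, \quad (r)_{q_n} = \prod_{j=0}^{2k-1} (s)_{q_n^{s^j}} \in \mathfrak f .
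\]
Using \eqref{roots} again, we see that $q_n - 1$ and $h_n$ belong to $\mathfrak f$ for all $n$.
Modulo $\mathfrak f$, all the $\partial_n$ coincide, $\pi$ is a power of $\partial_1$, and lemma \ref{formulas} applies.

\medskip\noindent
\emph{Case 3: $\ell$ divides an element of $S$ and $e > 1$.}
Now the $q_n - 1$ are units.
Let $J$ be the directed union of the principal ideals $(q_n^e - 1)B$, and let $b := \lfloor k/e \rfloor$.
Consider $(j)_{q_{ns}}$ for $j \leq k$.
It is a unit if $e \nmid j$.
If $e \mid j$ and $j_0$ is the $\ell$-part of $j/e$, it is the product of $q_{ns}^{ej_0} - 1$ by a unit, and therefore divides $q_{ns}^{es} - 1 = q_n^e - 1$.
Thus $(k)_{q_{ns}}!$ divides $(q_n^e-1)^b$, and $J^b \subset \mathfrak f$.

Modulo $J$, we have $(e)_{q_n} = 0$, so that the sequence $j \mapsto \sigma_n^j(x)$ is $e$-periodic.
Since $\sigma = \sigma_n^n$ with $n$ prime to $e$, we get $\xi^{(e)} \equiv \xi^{(e)_n}$, and lemma \ref{formulas} gives $\partial_n \xi^{(e)} \equiv 0$ modulo $J$.
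By the Leibniz rule, the ideal
\[
\mathfrak b := \xi^{(e)}B[T] + JB[T]
\]
is stable under all the $\partial_n$ and $\sigma_n$, and so are its powers.
Each product of $e$ consecutive factors of $\xi^{(k)}$ is congruent to $\xi^{(e)}$ modulo $J$.
Hence $\xi^{(k)} \in \mathfrak b^b$ and $\pi\xi^{(k)} \in \mathfrak b^b$.
Evaluation at $T = x$ sends $\mathfrak b$ into $J$, and we conclude that $\tilde\pi(\xi^{(k)}) \in J^b \subset \mathfrak f$.
\end{proof}

\begin{thm}[Rooted confluence 1] \label{formalclosure}
If $S$ is multiplicative, then the closure of the image of $\E$ in $\Dh$ is
\[
\Big\{ \sum_{k=0}^\infty z_k \partial_\sigma^{[k]} \ : \ z_k \in (k)_{\uq}! \ \text{ for all } k \Big\}.
\]
In particular, $Q_m \simeq \bigoplus_{k \leq m} A/(k)_{\uq}!$.
\end{thm}

\begin{proof}
This submodule is closed, and it contains the image of $\E$ by proposition \ref{divis}.
Let $\lambda$ be an element of it that vanishes in degree less than $k$, and write $\lambda(\xi^{(k)})$ as a finite sum $\sum_n g_n (k)_{q_n}!$ with $g_n \in A$.
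The form $\widetilde{\partial_n^k}$ vanishes in degree less than $k$ and takes the value $(k)_{q_n}!$ on all monic polynomials of degree $k$.
Therefore $\lambda - \sum_n g_n \widetilde{\partial_n^k}$ vanishes in degree at most $k$, and it still belongs to our submodule.
By induction, any element of the submodule agrees with an element of $\E$ up to any given degree.
\end{proof}

The formula extends to several variables, each with its own system of roots.

\begin{cor}
Let $x \in A^d$.
For each $j \leq d$, let $(\partial_{j,n}, y_{j,n})_{n \in S_j}$ be a system as above for $x_j$, with $S_j$ multiplicative and $\partial_{j,n}(x_l) = 0$ for $l \neq j$.
Then the closure of the image of $\E$ consists of all $\lambda \in \Dh$ such that
\[
\forall k \in \mathbb N^d, \quad \lambda\big(\xi_1^{(k_1)} \cdots \xi_d^{(k_d)}\big) \in (k_1)_{\uq_1}! \cdots (k_d)_{\uq_d}! .
\]
\end{cor}

\begin{proof}
The operator $\partial_{j,n}$ acts on the $j$-th factor of $A[T] = A[T_1] \otimes_A \cdots \otimes_A A[T_d]$.
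By \eqref{word}, on polynomials of degree at most $m$ in each variable, the image of $\E$ is spanned by the tensor products of elements of the $d$ images in one variable.
These are given by theorem \ref{formalclosure}.
\end{proof}

\begin{rmks}
\leavevmode
\begin{enumerate}
\item
Let $S$ be arbitrary again, but assume that the system is \emph{admissible} in the sense of \cite{LQ}, which means that all $(n)_{q_n}$ are invertible.
Lemma \ref{formulas} then shows that the image of $\E$ is the directed union of the modules $\bigoplus_k (k)_{q_n}!\,A\,\partial_{\sigma_n}^{[k]}$.
As in the multiplicative case, $(k)_{\uq}!$ is therefore the set of values at $x^k$ of the elements of $\E$ that kill $1, x, \ldots, x^{k-1}$.
\item
This fails if neither assumption is made.
Take $R = \mathbb Z$, $A = \mathbb Z[x]$, $S = \{1,2\}$ and $\sigma_2(x) = -x$.
Then $\partial_1^2\partial_2$ kills $1, x, x^2$ and sends $x^3$ to $2$, whereas $(3)_{\uq}! = 6A$.
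\end{enumerate}
\end{rmks}

\section{Pointwise closure of the rooted algebra}

We finish by computing the closure of $\E$ inside the ring $\End_R(A)$.
The setting is that of the previous section, with $d=1$ and $S$ multiplicative.

Following \cite{LQ}, we let $\sigma_n$ act on the left factor of $P$ and consider the ideals
\[
I^{(k)_n} := I\,\sigma_n(I) \cdots \sigma_n^{k-1}(I), \qquad I^{(k)} := I^{(k)_1}.
\]
We assume that $x$ is a \emph{twisted coordinate} for each $\sigma_n$, which means that
\begin{equation} \label{coord}
\forall k \in \mathbb N, \quad A[T]/\xi^{(k)_n} \simeq P/I^{(k)_n}.
\end{equation}
This is part of the hypotheses of theorem 9.13 of \cite{LQ}, and it is automatic when $A$ is a localization of $R[x]$ (\cite{LQ}, proposition 1.11 and corollary 1.14).
We will use the following facts (\cite{LQ}, propositions 2.10 and 4.6 and corollary 6.2).
The operators $\varphi$ such that $\tilde\varphi$ kills some $I^{(k)_n}$ form a ring $\D_{\sigma_n}$ that contains $A$ and $\partial_n$.
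Through \eqref{coord}, the $\partial_{\sigma_n}^{[k]}$ become elements of this ring, and the equality $\partial_n^k = (k)_{q_n}!\,\partial_{\sigma_n}^{[k]}$ holds on all of $A$.
Note also that $I^{(kr)_{nr}} \subset I^{(k)_n}$, so that $\D_{\sigma_n} \subset \D_{\sigma_{nr}}$.

\begin{thm}[Rooted confluence 2] \label{mainth}
Assume moreover that $x$ is \'etale and that $A$ has integral fibres.
Then the closure of $\E$ in $\End_R(A)$ is the ring
\[
\mathcal M := \big\{ \varphi \in \End_R(A) \ : \ \tilde\varphi\big(I^{(k)}\big) \subset (k)_{\uq}! \ \text{ for all } k \big\}.
\]
\end{thm}

\begin{proof}
It is clear that $\mathcal M$ is a closed $A$-submodule.
Let us show that it contains each word $\pi$.
We have $\pi \in \D_{\sigma_n}$ for some $n$.
Given $k$, choose $K \geq kn$ such that $\tilde\pi$ kills $I^{(K)_n}$.
By \eqref{coord}, any $w \in I^{(k)}$ is congruent modulo $I^{(K)_n}$ to the image of a polynomial $F$.
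Since $I^{(K)_n} \subset I^{(k)}$, this polynomial is divisible by $\xi^{(k)}$, and it is an $A$-linear combination of the $\xi^{(j)}$ with $j \geq k$.
Proposition \ref{divis} gives $\tilde\pi(w) = \tilde\pi(F) \in (k)_{\uq}!$.
Thus $\E \subset \mathcal M$.

It remains to prove that $\mathcal M f \subset \E f$ for $f \in A^r$.
We apply lemma \ref{taylor} with $u = 1$, so that $C = \End_R(A) f$.
We claim first that
\begin{equation} \label{upto}
\forall K \in \mathbb N, \quad \mathcal M f \subset \E f + (K)_{\uq}!\,C .
\end{equation}
Indeed, if $\varphi \in \mathcal M$, theorem \ref{formalclosure} provides $\psi \in \E$ such that the linearization of $\chi := \varphi - \psi$ kills the polynomials of degree less than $K$.
These polynomials and $I^{(K)}$ span $P$, and $\chi \in \mathcal M$, so that $\tilde\chi(P) \subset (K)_{\uq}!$.
By \eqref{expansion}, we get $\chi(f) \in (K)_{\uq}!\,C$.

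We claim next that, for each maximal ideal $\mathfrak p$ of $A$, there exists $K$ such that
\begin{equation} \label{absorb}
(K)_{\uq}!\,C_{\mathfrak p} \subset (\E f)_{\mathfrak p}.
\end{equation}
Let $a : A \to \kappa$ be the corresponding closed point and $W \subset A_\kappa$ the span of the $\bar w_j$.
The ring $A_\kappa$ is a Dedekind domain whose fraction field is a function field in one variable over $\kappa$.
The poles of the elements of $W$ are bounded by a fixed divisor, and a non zero function has as many zeros as poles.
Hence there exists $K$ such that $\dim_\kappa A_\kappa/wA_\kappa < K$ for all non zero $w \in W$.
It is essential that this bound does not involve $n$.

For $n \in S$, let $C_n \subset C$ be the $A$-module generated by the $\partial_{\sigma_n}^{[k]}(f)$ with $k < K$.
Let $\lambda : C \to \kappa$ be an $A$-linear map that kills $C_n$, and set $w := \sum \lambda(c_j)\bar w_j \in W$.
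As in \eqref{transfer}, we have $(\psi w)(a) = \lambda(\psi(f))$ for all $\psi \in \End_R(A)$.
Taking $\psi = \partial_{\sigma_n}^{[k]}$ for $k<K$, we see that $w$ vanishes in $\kappa \otimes_A P/I^{(K)_n}$, which is a quotient ring of $A_\kappa$ of dimension $K$.
This forces $w = 0$, and then $\lambda = 0$.
By Nakayama's lemma, $(C_n)_{\mathfrak p} = C_{\mathfrak p}$.
On the other hand, $(K)_{q_n}!\,\partial_{\sigma_n}^{[k]}$ is a multiple of $\partial_n^k$ for $k < K$, so that $(K)_{q_n}!\,C_n \subset \E f$.
Since $n$ is arbitrary, \eqref{absorb} follows.

Together, \eqref{upto} and \eqref{absorb} show that the inclusion $\mathcal M f \subset \E f$ holds at every maximal ideal, and therefore holds.
Finally, $\mathcal M$ is a ring because it is the closure of a subring.
\end{proof}

\begin{xmps}
We take $A = R[x,x^{-1}]$ and $h_n = 0$, and denote by $\zeta_m$ compatible primitive roots of unity.
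\begin{enumerate}
\item
Let $p$ be a prime, $R = \mathbb Z[\zeta_{p^\infty}]$, $S = \{p^j\}_{j \geq 0}$ and $q_{p^j} = \zeta_{p^{j+1}}$.
This is an integral form of the last example of \cite{LQ}.
Let $\mathfrak m$ be the ideal generated by all the $q_n - 1$, so that $R/\mathfrak m = \mathbb F_p$.
For $k < p$, the $(k)_{q_n}!$ are units.
For $k \geq p$, they belong to $\mathfrak m$, and when $n$ is large, $(k)_{q_n}!$ is a unit times a power of $q_n - 1$ whose exponent only depends on $k$.
Any given generator of $\mathfrak m$ is then divisible by $(k)_{q_n}!$ for large $n$, and $(k)_{\uq}! = \mathfrak mA$.
Since $\sigma$ is the identity modulo $\mathfrak m$, the theorem says that $\varphi \in \End_R(A)$ is in the closure of $\E$ if and only if its reduction modulo $\mathfrak m$ is a differential operator of order less than $p$ on $\mathbb F_p[x,x^{-1}]$.
\item
Let $F$ be a complete valued extension of $\mathbb Q_p(\zeta_{p^\infty})$, with ring of integers $\mathcal O$.
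The ideal $\mathfrak m$ generates the maximal ideal of $\mathcal O$, and we may apply the theorem over each $\mathcal O/p^j$.
We find that any $F$-linear operator of norm less than $1$ on the affinoid algebra $F\{x,x^{-1}\}$ is a limit, for simple convergence, of quantum operators at $p$-power roots of unity with coefficients in $\mathcal O[x,x^{-1}]$.
\item
Let $R = \mathbb Z[\zeta_{6^\infty}]$, $S = \{6^j\}_{j \geq 0}$ and $q_{6^j} = \zeta_{6^{j+1}}$.
The element $1 - \zeta$ is a unit when the order of the root of unity $\zeta$ has two distinct prime factors.
Hence, for fixed $k$, $(k)_{q_n}!$ is a unit when $n$ is large.
The ring $\E$ is dense in $\End_R(A)$, although no prime number is invertible in $R$.
\end{enumerate}
\end{xmps}

\end{document}
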